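# Deformed biorthogonal ensembles without decay: a sharp convergence criterion and bulk universality for arbitrary symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claeys and Silva proved that a deformed biorthogonal ensemble converges to the deformed limit process, provided the kernels obey a global domination bound. That bound forces the deformation to be integrable against the density of particles. We prove a theorem that contains theirs, needs no decay, and gives local convergence in total variation. For Hermitian kernels our tail condition is necessary as well as sufficient, and it is automatic when the limit kernel is a projection. In the bulk of orthogonal polynomial ensembles we treat every measurable symbol: either the local particle number diverges, or there is a universal limit for all but countably many values of the density. We identify the exceptional values exactly and show that they can occur.

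## 1. Setting and known results

Let μ be a Radon measure on $\mathbb R^d$. A biorthogonal ensemble $X_n$ is an $n$-point determinantal process with kernel
$$K_n(u,v)=\sum_{j=1}^n\varphi_j(u)\tilde\varphi_j(v),\qquad \varphi_j,\tilde\varphi_j\in L^2(\mu),\qquad \int\varphi_j\tilde\varphi_k\,d\mu=\delta_{jk}.$$
A *symbol* is a measurable function $\sigma_n$ with values in $[0,1]$. Throughout,
$$g_n=1-\sigma_n,\qquad A_n=\sqrt{\sigma_n}K_n\sqrt{\sigma_n},$$
and likewise without subscripts. We assume that $\mathbb E\prod_j g_n(u_j)=\det(1-A_n)>0$.

The deformed ensemble $X_n^{\sigma_n}$ is $X_n$ reweighted by $\prod_j g_n(u_j)$. Its kernel is [CG, CS]
$$K_n^{\sigma_n}=\sqrt{g_n}\,\Big[K_n+K_n\sqrt{\sigma_n}\,(1-A_n)^{-1}\sqrt{\sigma_n}K_n\Big]\sqrt{g_n}.\tag{1}$$
The second term in brackets is defined pointwise as $\int\alpha_n(u)\cdot(1-A_n)^{-1}\beta_n(v)\,d\mu$, where
$$\alpha_n(u)=\sqrt{\sigma_n}\,K_n(u,\cdot),\qquad \beta_n(v)=\sqrt{\sigma_n}\,K_n(\cdot,v).$$

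**The theorem of Claeys and Silva** [CS, Theorem 2.3]. Suppose that $K_n\to K$ and $\sigma_n\to\sigma$ a.e., and that $K$ defines a process with $\mathbb E\prod_j g(u_j)\neq0$. Suppose that for each bounded $B$ there are $\Phi,\Psi\in L^2(\mu)$ with
$$\sqrt{1_B(u)+\sigma_n(u)}\;|K_n(u,v)|\,\sqrt{1_B(v)+\sigma_n(v)}\le\Phi(u)\Psi(v).\tag{2}$$
As in their proof, the convergence and the bound are understood to hold on the diagonal too. Then $X_n^{\sigma_n}$ converges weakly to the process with kernel $K^\sigma$.

For orthogonal projections and a fixed symbol, Bufetov [B, Proposition 2.3] obtains convergence from local trace-norm convergence, invertibility of $1-\sigma K$, and $\operatorname{tr}A_n\to\operatorname{tr}A<\infty$. He remarks that norm convergence $\sigma K_n\to\sigma K$ can replace the last condition. For finite ensembles, both theorems force $A$ to be compact. They therefore exclude, for instance, every nonzero periodic symbol in the bulk.

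Other work treats particular situations:

- Special symbols are analysed by Riemann–Hilbert methods in [GS, C+, MSZ], and a jump in [FMS].
- Scaling limits for a fixed measure are characterized in [ELW].
- On the circle without external field, [PZ] proves convergence of the canonical systems of periodized measures, for Paley–Wiener sampling measures and some further classes.

To my knowledge, none of these gives the results below.

## 2. New results

Processes converge *locally in total variation* if their restrictions to each bounded Borel set converge in total variation. This implies weak convergence.

### General ensembles

Consider three conditions, where $B$ ranges over bounded Borel sets.

**(L)** $K_n\to K$ in $L^2(B\times B)$, $K_n(u,u)\to K(u,u)$ in $L^1(B)$, and $\sigma_n\to\sigma$ a.e.

**(S)** $\sup_n\big(\|A_n\|+\|(1-A_n)^{-1}\|\big)<\infty$.

**(T)** $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\int_B\int_{|v|>R}\sigma_n(v)\big(|K_n(u,v)|^2+|K_n(v,u)|^2\big)\,d\mu(v)\,d\mu(u)=0$.

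**Theorem 1.** Assume (L), (S) and (T). Then $A$ is bounded and $1-A$ is invertible. The kernel $K^\sigma$, given by (1) without subscripts, defines a determinantal process $X^\sigma$, and $X_n^{\sigma_n}\to X^\sigma$ locally in total variation. The hypotheses of Claeys and Silva imply (L), (S) and (T).

**Theorem 2.** Let the $K_n$ be Hermitian, and assume (L).

(a) Condition (S) holds if, for some $\theta<1$,
$$\liminf_n\mathbb P\big(X_n\text{ has no point in }\{\sigma_n>\theta\}\big)>0.$$

(b) Condition (T) holds for every sequence of symbols if
$$\int|K(u,v)|^2\,d\mu(v)=K(u,u)\quad\text{a.e.}\tag{3}$$
If (3) fails, there are symbols $\sigma_n\le\frac12$ tending to $0$ for which $X_n^{\sigma_n}$ does not converge to $\lim X_n$.

(c) Assume (S) and $\sigma<1$ a.e. Then $K^\sigma$ is well defined, and $X_n^{\sigma_n}$ converges weakly to a process with kernel $K^\sigma$ **if and only if** (T) holds.

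The sine, Airy, Bessel, Ginibre and discrete sine kernels satisfy (3). For these limits, local convergence alone therefore handles all a.e. convergent symbols $\sigma_n\le\theta<1$. No global kernel estimate is needed. In particular:

- At the soft edge in [CS, §3.2], it suffices that $\sigma_n\le\theta$ on some half-line $(-\infty,-R)$, because the Tracy–Widom distribution function is positive. In [CS] the symbol must be $O(|u|^{-3/2-\epsilon})$ there.
- For the discrete gases of [CS, §3.3], label the nodes by integers. Then $\sigma=1-e^{-f}$ is allowed for every bounded continuous $f\ge0$. In [CS], $f$ has compact support.

### Arbitrary symbols in the bulk

For orthogonal polynomial ensembles we can also drop (S). Consider the density proportional to
$$\prod_{i<j}(x_i-x_j)^2\prod_j e^{-nV(x_j)},$$
where $V\in C^2(\mathbb R)$ and $V(x)/\log(1+x^2)\to\infty$ as $|x|\to\infty$. Suppose that the equilibrium measure $\mu_V$ has a continuous positive density κ near $x^*$. Let $X_n$ consist of the points $u_j=s_n(x_j-x^*)$, where
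$$\pi n\kappa(x^*)/s_n\to a\in(0,\infty).$$
The scaling in [CS] has $a=\pi$. By [LL, To],
$$K_n(u,v)\to\frac{\sin a(u-v)}{\pi(u-v)}\quad\text{locally uniformly.}\tag{4}$$

Let $PW_b\subset L^2(\mathbb R)$ be the space of functions with spectrum in $[-b,b]$, and let $\Pi_b$ be the orthogonal projection onto it. Write $\|G\|_g^2=\int|G|^2g\,du$, and define
$$Z_a=\overline{\sqrt g\,PW_a}\subset L^2(\mathbb R),\qquad Z_{a+}=\bigcap_{b>a}Z_b .$$
Let $P_a$ and $P_{a+}$ be the orthogonal projections onto these spaces. When $1-A$ is invertible, $P_a$ is the deformed sine kernel $K^\sigma$.

Call $g:\mathbb R\to[0,1]$ **admissible** if $PW_b$ is not dense in $L^2(g\,du)$ for some $b>0$.

**Theorem 3.** Let $\sigma_n\to\sigma$ a.e.

(i) Suppose that $g$ is not admissible. Then the number of points of $X_n^{\sigma_n}$ in any Borel set $B$ with $\int_Bg>0$ tends to infinity in probability.

(ii) Suppose that $g_n\ge g_*$ for all $n$, where $g_*$ is admissible. Then every subsequence of $X_n^{\sigma_n}$ has a further subsequence converging locally in total variation to a determinantal process whose operator $Q$ satisfies
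$$P_a\le Q\le P_{a+}.$$
If $Z_a=Z_{a+}$, the whole sequence thus converges to the process of $P_a$, whatever $V$ is. This equality holds for all $a$ outside a countable set depending only on σ.

(iii) Suppose that $g$ is admissible and $Z_a\ne Z_{a+}$. Then there is a scaling $s_n$, with the same $a$, for which $X_n^\sigma$ has no weak limit. This occurs for $a=\pi$ and
$$g(u)=\big(1+|u|^{3/2}\sin^2\pi u\big)^{-1}.$$

Taking $\sigma_n=\sigma$, we obtain an exact criterion for every fixed symbol. The sequence $X_n^\sigma$ converges for all scalings with parameter $a$ if and only if $g$ is admissible and $Z_a=Z_{a+}$.

**Corollary 4.** Let $\sigma_n=\sigma$.

(a) The function $g$ is admissible if, for some $R$,
$$\int_{|u|>R}\frac{\log(1-\sigma(u))}{1+u^2}\,du>-\infty.\tag{5}$$

(b) Suppose that σ is nondecreasing in $|u|$ on each of the half-lines $\pm u>R$. If (5) holds, $X_n^\sigma$ converges to the process of $P_a$ for every $a$. Otherwise the particle number diverges as in (i).

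(c) If $\inf_x\int_x^{x+M}g>0$ for some $M$, then $X_n^\sigma$ converges to the process of $P_a$ for every $a$. This includes every periodic symbol that is not a.e. equal to 1.

For example, take $g=e^{-f}$. The bulk result [CS, Corollary 3.1] requires $f=O(|u|^{-1-\epsilon})$. By Corollary 4, the growing function $f=|u|^\gamma$ gives a universal limit for $0<\gamma<1$, and divergence for $\gamma\ge1$.

We work with a fixed reference measure, so the general varying-measure theorem of [CS] is not considered. The classification in Theorem 3 is claimed only in the bulk.

## 3. Proof of Theorem 1

**Lemma 5.** Let $L_n$ be kernels of biorthogonal ensembles. Suppose that, for every bounded $B$, $L_n\to L$ in $L^2(B\times B)$ and on the diagonal in $L^1(B)$. Then $L$ defines a determinantal process, and the ensembles converge to it locally in total variation.

*Proof.* Let $\rho_{n,k}=\det[L_n(u_i,u_j)]_{i,j\le k}\ge0$, and define $\rho_k$ from $L$ in the same way. Expand the determinant and factor each permutation into cycles. For $m\ge2$ and any kernels $M_i$,
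$$\int_{B^m}|M_1(u_1,u_2)\cdots M_m(u_m,u_1)|\,d\mu^m\le\prod_i\|M_i\|_{L^2(B\times B)}.$$
Hence $\rho_{n,k}\to\rho_k$ in $L^1(B^k)$.

Next use $|1+w|\le e^{\operatorname{Re}w+|w|^2/2}$ and Schur's inequality for eigenvalues. For $z>0$,
$$\sum_k\frac{z^k}{k!}\int_{B^k}\rho_{n,k}=\det(1+z1_BL_n1_B)\le\exp\Big(z\int_BL_n(u,u)\,d\mu+\frac{z^2}2\|L_n\|_{L^2(B\times B)}^2\Big).$$
The right side is bounded in $n$. Taking $z=4$, dominated convergence gives
$$\sum_k\frac{2^k}{k!}\|\rho_{n,k}-\rho_k\|_{L^1(B^k)}\to0.$$

The Janossy densities on $B$ are $j_{n,k}=\sum_m\frac{(-1)^m}{m!}\int_{B^m}\rho_{n,k+m}$. Therefore
$$\sum_k\frac1{k!}\|j_{n,k}-j_{n',k}\|_1\le\sum_k\frac{2^k}{k!}\|\rho_{n,k}-\rho_{n',k}\|_1,$$
so the laws on $B$ are Cauchy in total variation. Their limits are consistent and define a point process. By the uniform exponential moment bound above, its correlation functions are the $\rho_k$. ∎

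*Proof of Theorem 1.* By (L) and (T), $\alpha_n\to\alpha$ and $\beta_n\to\beta$ in $L^2(B;L^2(\mu))$. If $f\in L^2(\mu)$ is supported in $B$, then
$$A_nf=\int_B\beta_n(v)\sqrt{\sigma_n(v)}f(v)\,d\mu(v)\to Af,$$
and similarly for the adjoints. By (S), $A$ is bounded, and $A_n\to A$ and $A_n^*\to A^*$ strongly.

Again by (S), both $1-A$ and $1-A^*$ are bounded below, so $1-A$ is invertible. The identity
$$(1-A_n)^{-1}-(1-A)^{-1}=(1-A_n)^{-1}(A_n-A)(1-A)^{-1}$$
shows that the inverses converge strongly. Hence $(1-A_n)^{-1}\beta_n\to(1-A)^{-1}\beta$ in $L^2(B;L^2(\mu))$. By (1) and Cauchy–Schwarz, $K_n^{\sigma_n}\to K^\sigma$ in $L^2(B\times B)$ and on the diagonal in $L^1(B)$. Lemma 5 applies.

Now assume the hypotheses of Claeys and Silva. By (2) and dominated convergence, (L) and (T) hold, and $A_n\to A$ in Hilbert–Schmidt norm. The Hilbert–Carleman formula gives
$$0\ne\mathbb E\prod_j g(u_j)=e^{-\int\sigma(u)K(u,u)\,d\mu}\,{\det}_2(1-A).$$
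So $1-A$ is invertible, and (S) follows from norm convergence. ∎

## 4. Proof of Theorem 2

Here $K_n$ is an orthogonal projection, so $\int|K_n(u,v)|^2d\mu(v)=K_n(u,u)$ and $0\le A_n\le1$. We use the standard fact that, for a Hermitian kernel, the variance of a particle count is at most its mean.

**(a)** Let $E_n=\{\sigma_n>\theta\}$. For large $n$ we have $\det(1-1_{E_n}K_n1_{E_n})\ge p>0$, hence $\|1_{E_n}K_n1_{E_n}\|\le1-p$. Every unit vector $F$ in the range of $K_n$ then satisfies $\int g_n|F|^2d\mu\ge(1-\theta)p$. Therefore
$$\|A_n\|=\|K_n\sigma_nK_n\|\le1-(1-\theta)p.$$

**(c)** Sufficiency is Theorem 1. Even without (T), condition (L) and boundedness give $K_n\to K$ and $A_n\to A$ in the weak operator topology. They also give $\beta_n\to\beta$ weakly in $L^2(B;L^2(\mu))$. By (S), $\|A\|<1$, so $K^\sigma$ is defined.

Suppose that $X_n^{\sigma_n}$ converges weakly to a process with kernel $K^\sigma$. Since $K_n^{\sigma_n}(u,u)\le CK_n(u,u)$, local counts have bounded second moments. So for $0\le\chi\in C_c(\mathbb R^d)$,
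$$\int\chi(u) K_n^{\sigma_n}(u,u)\,d\mu\to\int\chi(u) K^\sigma(u,u)\,d\mu.$$

Put $J_n=\sqrt{\sigma_n}K_n$ and $\xi_n=J_n\sqrt{\chi g_n}$, and define $J$ and ξ similarly. Then $\xi_n\to\xi$ weakly in the Hilbert–Schmidt class. By (1), the last limit says that, in the Hilbert–Schmidt inner product,
$$\langle(1-A_n)^{-1}\xi_n,\xi_n\rangle\to\langle(1-A)^{-1}\xi,\xi\rangle.$$
Let $w=(1-A)^{-1}\xi$ and $e_n=\xi_n-(1-A_n)w$. Since $(1-A_n)^{-1}\ge1$,
$$\|e_n\|_{HS}^2\le\langle(1-A_n)^{-1}\xi_n,\xi_n\rangle-2\operatorname{Re}\langle\xi_n,w\rangle+\langle(1-A_n)w,w\rangle\to0.$$
Equivalently, $J_n(\sqrt{\chi g_n}+\sqrt{\sigma_n}\,w)\to w$. As $\|J_n\|\le1$, it follows that $J_nv$ converges in norm whenever
$$v=\big[1+\sqrt\sigma(1-A)^{-1}J\big]\sqrt{\chi g}\,f,\qquad f\in L^2(\mu).$$
The bracket is the invertible operator $(1-\sigma K)^{-1}$, and $g>0$ a.e. So these $v$ are dense as χ and $f$ vary. Thus $J_n\to J$ and $A_n\to A$ strongly, and
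$$\xi_n=e_n+(1-A_n)w\to\xi\quad\text{in Hilbert–Schmidt norm.}$$

This gives (T) with an extra factor $g_n(u)$ in the integrand. That factor can be removed, because
$$\limsup_n\int_{B\cap\{g_n<\epsilon\}}K_n(u,u)\,d\mu\le\int_{B\cap\{g\le\epsilon\}}K(u,u)\,d\mu\to0\quad(\epsilon\to0).$$

**(b)** By (L),
$$\lim_n\int_B\int_{|v|>R}|K_n(u,v)|^2=\int_BK(u,u)-\int_B\int_{|v|\le R}|K(u,v)|^2.$$
As $R\to\infty$, this decreases to a number $\delta_B\ge0$. Condition (3) says that every $\delta_B$ vanishes, and then (T) holds.

If some $\delta_B>0$, take $\sigma_n=\frac12 1_{\{|v|>R_n\}}$ with $R_n\to\infty$ slowly enough. Then $\sigma=0$ and (S) holds, but (T) fails. Apply (c). ∎

## 5. Weighted Paley–Wiener spaces

The two lemmas in this section use classical arguments of Krein and de Branges; compare [DM, Ko]. We also need the following theorem.

**Type alternative** (Poltoratski [P, Theorem 4]). For a finite positive measure ν on $\mathbb R$, let $T_\nu$ be the infimum of those $b$ for which the exponentials $e^{itu}$, $0\le t\le b$, span a dense subspace of $L^2(\nu)$. If $\nu(I)\le C|I|^\alpha$ for some $C,\alpha>0$ and all intervals $I$, then $T_\nu\in\{0,\infty\}$.

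Call ψ a *$b$-annihilator* for $g$ if $\psi=h\sqrt g$ with $h\in L^2$, and $\hat\psi=0$ a.e. on $[-b,b]$. By duality, $g$ is admissible exactly when it has a nonzero $b$-annihilator for some $b>0$. In particular, increasing $g$ preserves admissibility.

An admissible $g$ has nonzero $b$-annihilators for *every* $b$. To see this, let $d\nu=g\,du/(1+u^2)$. Multiply a nonzero $b_0$-annihilator by a nonzero Schwartz function in $PW_{b_0/2}$. This produces a nonzero measure $f\,d\nu$ with $f\in L^2(\nu)$ and a spectral gap. So $T_\nu>0$, and hence $T_\nu=\infty$. For each $b$ there is then a nonzero $f\in L^2(\nu)$ with $\widehat{f\nu}=0$ on $[-b,b]$, and $fg/(1+u^2)$ is a $b$-annihilator.

For a $b$-annihilator put $C_\psi(z)=\int\frac{\psi(u)}{u-z}\,du$. By Plancherel's theorem,
$$|C_\psi(x+iy)|\le C|y|^{-1/2}e^{-b|y|}.\tag{6}$$

**Lemma 6.** Let $g$ be admissible. For all $b,\eta>0$ there is $C$ such that
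$$|G(z)|\le Ce^{b|\operatorname{Im}z|+\eta|z|}\,\|G\|_g\qquad(G\in PW_b,\ z\in\mathbb C).$$

*Proof.* Choose a nonzero $b$-annihilator $\psi=h\sqrt g$. Taking its real or imaginary part and normalizing, we may assume that ψ is real and $\|h\|_2=1$. Then $C_\psi$ is a nonzero function in $H^2(\mathbb C_+)$. Hence
$$\omega(t)=\log^+\frac1{|C_\psi(t+i)|}$$
is integrable against $dt/(1+t^2)$.

Let $G\in PW_b$ with $\|G\|_g=1$. The function $u\mapsto(G(u)-G(z))/(u-z)$ lies in $PW_b$, so
$$G(z)C_\psi(z)=\int\frac{G(u)\psi(u)}{u-z}\,du.$$
Thus $\log|G(t+i)|\le\omega(t)$. The Poisson inequality for functions of exponential type gives, for $y\ne1$,
$$\log|G(x+iy)|\le b|y-1|+\frac1\pi\int\frac{|y-1|\,\omega(t)}{(x-t)^2+(y-1)^2}\,dt.$$

Fix $z$, let $R=\max(1,|z|)$ and $0<\delta<1$, and average over the disc with centre $z$ and radius $\delta R$. The averaged Poisson kernel is at most $2/(\pi\delta R)$ for all $t$, and at most $12R/(\pi t^2)$ for $|t|\ge4R$. By subharmonicity,
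$$\log|G(z)|\le b\big(|\operatorname{Im}z|+1+\delta R\big)+C_\delta R\int\frac{\omega(t)}{R^2+t^2}\,dt.$$
The integral tends to $0$ as $R\to\infty$. Take $b\delta<\eta$. ∎

Let $\mathcal E_a(g)$ be the space of entire functions $G$ with $\|G\|_g<\infty$ such that, for every $\eta>0$, $|G(z)|\le C_\eta e^{a|\operatorname{Im}z|+\eta|z|}$.

**Lemma 7.** If $g$ is admissible, then $Z_{a+}=\sqrt g\,\mathcal E_a(g)$.

*Proof.* By Lemma 6, each element of $Z_b$ equals $\sqrt g\,G$ with $G\in\mathcal E_b(g)$. The function $G$ is unique, because $\{g>0\}$ has positive measure. Since $\bigcap_{b>a}\mathcal E_b=\mathcal E_a$, one inclusion follows.

Conversely, let $G\in\mathcal E_a(g)$ and $b>a$, and let ψ be a $b$-annihilator. We must show that $\int G\psi=0$. The function
$$\Theta(z)=\int\frac{G(u)-G(z)}{u-z}\,\psi(u)\,du$$
is entire. By (6), for $z=x+iy$,
$$|\Theta(z)|\le C|y|^{-1}+C_\eta|y|^{-1/2}e^{\eta|z|-(b-a)|y|}.$$
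Averaging $\log|\Theta|$ over unit discs shows that Θ has exponential type zero. It also tends to zero in both directions along the imaginary axis. By Phragmén–Lindelöf, $\Theta\equiv0$. Since $G\psi\in L^1$,
$$\int G\psi=\lim_{y\to\infty}(-iy)\int\frac{G(u)\psi(u)}{u-iy}\,du=\lim_{y\to\infty}(-iy)\,G(iy)C_\psi(iy)=0.\qquad∎$$

## 6. Two estimates for weighted polynomials

The main step is to play two estimates against each other. An admissible weight can shrink a weighted polynomial only by a factor $e^{-o(n)}$. After localization, that polynomial is band-limited up to an error $e^{-cn}$.

Take $x^*=0$ and write $x=u/s_n$. The range of $K_n$ is
$$H_n=\{F(u)=p(x)e^{-nV(x)/2}:\ \deg p<n\}.$$
Let $U(z)=-\int\log|z-t|\,d\mu_V(t)$, and let $\operatorname{supp}\mu_V\subset[-r,r]$. By [ST, Theorems I.1.3 and III.2.1], there is a constant ℓ with the following properties:

- $\ell-U\le V/2$ on $\mathbb R$ outside a polar set.
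- For $F\in H_n$, the maximum of $|F|$ is attained at a point with $|x|\le r$.
- For $F\in H_n$,
$$|p(z)|\le\|F\|_\infty\, e^{n(\ell-U(z))}\qquad(z\in\mathbb C).\tag{7}$$

**Lemma 8.** Let $g$ be admissible and $0<\epsilon<1$. For all large $n$ and all $F\in H_n$,
$$\|F\|_\infty\le e^{\epsilon n}\|F\|_g .$$

*Proof.* Normalize so that $\|F\|_\infty=|F(s_nx_0)|=1$, with $|x_0|\le r$. Put $\tilde p=e^{-nV(x_0)/2}p$. By (7),
$$|\tilde p(x)|\le\big(C_0(1+|x-x_0|)\big)^n,$$
where $C_0\ge1$ depends only on $V$.

Choose $\delta>0$, independent of $x_0$, so that $|V(x)-V(x_0)|\le\epsilon$ for $|x-x_0|\le\delta$. Let $\lambda=eC_0(1+1/\delta)$ and
$$G(u)=\tilde p(x)\left(\frac{\sin\lambda(x-x_0)}{\lambda(x-x_0)}\right)^{n+1}.$$
Then $G\in PW_b$, where $b=\lambda\sup_n(n+1)/s_n$ does not depend on $n$.

For $|x-x_0|\le\delta$ we have $|G|\le e^{\epsilon n/2}|F|$. Elsewhere $|G|\le e^{-n}/|x-x_0|$. Apply Lemma 6 with η so small that $\eta rs_n\le\epsilon n/4$ for all $n$:
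$$1=|G(s_nx_0)|\le Ce^{\epsilon n/4}\Big(e^{\epsilon n/2}\|F\|_g+e^{-n}\sqrt{2s_n/\delta}\Big).$$
The constant $C$ is independent of $n$ and $F$, so the claim follows. ∎

**Lemma 9.** Let $b>a$. There are $c>0$ and functions $m_n:\mathbb R\to[0,1]$, tending to 1 locally uniformly, such that for all large $n$ and all $F\in H_n$,
$$\|(1-\Pi_b)(m_nF)\|_2\le e^{-cn}\|F\|_\infty .$$

*Proof.* Fix $\pi\kappa(0)<\tau<\tau'<\pi\kappa(0)b/a$. Then $bs_n\ge n\tau'$ for large $n$. Choose $M>0$ so that
$$q(x)=V(0)+V'(0)x+Mx^2$$
satisfies $q(x)\ge V(x)+2x^2$ near $0$. Let $\|F\|_\infty=1$ and $f(z)=p(z)e^{-nq(z)/2}$.

We have
$$U(x)-U(x+iy)=\frac12\int\log\Big(1+\frac{y^2}{(x-t)^2}\Big)d\mu_V(t).$$
With Lebesgue measure in place of $\mu_V$, the right side equals $\pi|y|$. So for small $\delta_0$ and $|x|\le\delta_0$, it is at most
$$\pi|y|\sup_{|t|\le2\delta_0}\kappa(t)+\frac{y^2}{2\delta_0^2}.$$
Also $\operatorname{Re}q(x+iy)=q(x)-My^2$. Combine these facts with (7) and $\ell-U\le V/2$. For a sufficiently small $\delta>0$ we get
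$$|f(x+iy)|\le e^{n(\tau|y|-x^2)}\qquad(|x|,|y|\le\delta).$$
The exceptional polar set of values of $x$ is removed by continuity of $f$.

Let $I(\xi)=\int_{-\delta}^\delta f(x)e^{-i\xi x}dx$, with $|\xi|\ge n\tau'$. Deform the contour to the other three sides of the rectangle of height δ, in the half-plane where $e^{-i\xi z}$ decays. This gives
$$|I(\xi)|\le\frac{2e^{-n\delta^2}}{|\xi|-n\tau}+2\delta\, e^{-\delta(|\xi|-n\tau)}.$$
Hence the $L^2$ norm of $I$ on $\{|\xi|\ge n\tau'\}$ is exponentially small in $n$.

Finally put
$$m_n(u)=1_{\{|x|\le\delta\}}\,e^{-n(q(x)-V(x))/2}.$$
Then $0\le m_n\le1$. Also $m_n\to1$ locally uniformly, since $n(q-V)=O(nu^2/s_n^2)$. We have $m_n(u)F(u)=f(x)1_{\{|x|\le\delta\}}$. Plancherel's theorem finishes the proof, the change of scale costing only a factor $\sqrt{s_n}$. ∎

## 7. Proof of Theorem 3

The kernel of $X_n^{\sigma_n}$ is the orthogonal projection $Q_n$ onto $\sqrt{g_n}H_n$.

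By (4), $K_n\to\Pi_a$ weakly. All these operators are orthogonal projections, so the convergence is strong. For $G\in PW_a$, the vectors $\sqrt{g_n}K_nG$ lie in the range of $Q_n$ and converge to $\sqrt g\,G$. Therefore
$$Q_n\phi\to\phi\qquad\text{for all }\phi\in Z_a.\tag{8}$$

**(i)** Here $Z_a=L^2(\{g>0\})$. Apply (8) to arbitrarily large orthonormal families supported in $B\cap\{g>0\}$. This shows that the mean count $\operatorname{tr}(1_BQ_n1_B)$ tends to infinity. The variance is at most the mean, so Chebyshev's inequality gives the claim.

**(ii)** The function $g\ge g_*$ is admissible. Pass to a subsequence along which $Q_n\to Q$ in the weak operator topology. Then $0\le Q\le1$, and (8) gives $Q\ge P_a$.

Fix $b>a$, and let $\mathcal B$ be the completion of $PW_b$ in the norm $\|\cdot\|_{g_*}$. It is a Hilbert space of entire functions obeying the bound of Lemma 6. Define $T_n:L^2(\mathbb R)\to\mathcal B$ by
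$$T_n\phi=\Pi_b(m_nF),\qquad\text{where } Q_n\phi=\sqrt{g_n}F,\quad F\in H_n.$$
We have $\|F\|_{g_*}\le\|F\|_{g_n}\le\|\phi\|_2$. So Lemma 8, applied to $g_*$, and Lemma 9 give, for large $n$,
$$\|m_nF-T_n\phi\|_2\le e^{-cn/2}\|\phi\|_2 .$$
In particular $\|T_n\|\le2$. The operator $m_nQ_n-\sqrt{g_n}T_n$ on $L^2(\mathbb R)$ has rank at most $n$, so
$$\|m_nQ_n-\sqrt{g_n}\,T_n\|_{HS}\le\sqrt n\,e^{-cn/2}.\tag{9}$$

*Upper bound.* Pass to a further subsequence along which $T_n\to T$ and $T_nT_n^*\to W$ weakly. Then $T_n\phi\to T\phi$ locally uniformly, and (9) gives $Q\phi=\sqrt g\,T\phi$. Since $Q\phi\in L^2$, we have $T\phi\in\mathcal E_b(g)$. By Lemma 7, the range of $Q$ lies in $Z_{b+}$. The operator $Q$ was fixed before $b$ was chosen, so its range lies in $Z_{a+}$. Thus $Q\le P_{a+}$.

*Convergence of the processes.* Let $B$ be bounded. The restriction map $\mathcal B\to L^2(B)$ is Hilbert–Schmidt, because the reproducing kernel of $\mathcal B$ is bounded on $B$. So the maps
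$$D_n:G\mapsto 1_B\sqrt{g_n}\,G/m_n$$
converge in Hilbert–Schmidt norm to $D:G\mapsto1_B\sqrt g\,G$.

By (9), $1_BQ_n=D_nT_n+o(1)$ in Hilbert–Schmidt norm. Hence, in trace norm,
$$1_BQ_n1_B=D_nT_nT_n^*D_n^*+o(1)\longrightarrow DWD^*.$$
For the last step, approximate $D$ by finite-rank operators. The limit must be $1_BQ1_B$. Trace-norm convergence gives convergence of the kernels in $L^2(B\times B)$ and of their diagonals in $L^1(B)$. Lemma 5 now applies.

*Countability.* The spaces $Z_{a+}\ominus Z_a$ are mutually orthogonal in a separable Hilbert space. So only countably many are nonzero.

**(iii)** By Lemma 6, $P_{a+}$ is locally trace class. Choose $0\le\chi\in C_c(\mathbb R)$ with $\operatorname{tr}\chi P_a<\operatorname{tr}\chi P_{a+}$. For the scaling $s_n=\pi n\kappa(0)/a'$, the proof of (ii) gives
$$\limsup_n\operatorname{tr}\chi Q_n\le\operatorname{tr}\chi P_a\ \ \text{ if }a'<a,\qquad \liminf_n\operatorname{tr}\chi Q_n\ge\operatorname{tr}\chi P_{a+}\ \ \text{ if }a'>a.$$
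Use $a'=a\,(1+(-1)^k/(2k))$ on the $k$-th of a sequence of sufficiently long blocks of indices $n$. The resulting scaling has parameter $a$. By (ii), it has two subsequential limits with different intensities.

*The example.* Let $g=(1+|u|^{3/2}\sin^2\pi u)^{-1}$. On the closed upper half-plane define
$$\varepsilon(z)=(1-iz)^{-3/4},\qquad \Delta(z)=1-e^{2\pi iz}+\varepsilon(z),\qquad k(z)=\frac1{(z+i)\Delta(z)}.$$
Since $|\arg\varepsilon|\le3\pi/8$ and $\operatorname{Re}(1-e^{2\pi iz})\ge0$, we have $|\Delta|\asymp|1-e^{2\pi iz}|+|\varepsilon|$. So $k$ is bounded. On the real line,
$$\frac{|\varepsilon|}{|\Delta|}\asymp\sqrt g,\qquad\int_j^{j+1}|\Delta|^{-2}du\le C(1+|j|)^{3/4}.$$
Thus $k\in H^2(\mathbb C_+)$, and the Fourier transform of $\psi=\operatorname{Re}(e^{i\pi u}k)$ vanishes a.e. on $[-\pi,\pi]$.

Put $\zeta=e^{i\pi u}/\Delta$. Since $1/\zeta=-2i\sin\pi u+\varepsilon e^{-i\pi u}$, we have $|\operatorname{Re}\zeta|\le|\varepsilon|/|\Delta|^2$. Hence
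$$|\psi|=\frac{|u\operatorname{Re}\zeta+\operatorname{Im}\zeta|}{1+u^2}\le|k|\Big(\frac{|\varepsilon|}{|\Delta|}+\frac1{|u+i|}\Big)\le C|k|\sqrt g.$$
So ψ is a π-annihilator.

The function $\sin\pi z$ belongs to $\mathcal E_\pi(g)$, because $g\sin^2\pi u\le\min(1,|u|^{-3/2})$. Moreover,
$$e^{i\pi u}k\,\sin\pi u=\frac i2\Big(\frac1{u+i}-\varepsilon k\Big).$$
The product $\varepsilon k$ lies in $H^1(\mathbb C_+)$, so its integral is zero. Taking real parts gives
$$\int\psi(u)\sin\pi u\,du=\frac\pi2\ne0.$$
Hence $g$ is admissible and, by Lemma 7, $\sqrt g\sin\pi u\in Z_{\pi+}\setminus Z_\pi$. ∎

## 8. Proof of Corollary 4

**(a)** Let $\tilde g=\max(g,1_{[-R,R]})$. By (5), there is a bounded outer function $O$ on $\mathbb C_+$ with $|O|=\sqrt{\tilde g}$ on $\mathbb R$. Then $e^{iu}O(u)/(u+i)$ is a nonzero 1-annihilator for $\tilde g$, so Lemma 6 applies to $\tilde g$.

The norms $\|\cdot\|_g$ and $\|\cdot\|_{\tilde g}$ are equivalent on $PW_1$. Otherwise there are $G_j\in PW_1$ with $\|G_j\|_{\tilde g}=1$ and $\|G_j\|_g\to0$. By Montel's theorem a subsequence converges locally uniformly. The limit vanishes on a set of positive measure, so it is zero. Then
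$$\|G_j\|_{\tilde g}^2\le\|G_j\|_g^2+\int_{-R}^R|G_j|^2\to0,$$
a contradiction.

The closure of $PW_1$ in $L^2(g\,du)$ therefore consists of restrictions of entire functions. It is not the whole space.

**(b)** We use the Levinson–Beurling theorem [Ko, Chapter VII]: if the Fourier transform of a nonzero finite complex measure λ vanishes on an interval, then
$$\int_0^\infty\frac{\log|\lambda|([x,\infty))}{1+x^2}\,dx>-\infty.$$
Suppose that $g$ has a nonzero $b$-annihilator ψ. Apply the theorem to $d\lambda=\psi S\,du$, where $0\ne S\in PW_{b/2}$. By monotonicity, $|\lambda|([x,\infty))\le C\sqrt{g(x)}$ for $x>R$. Together with the same argument on the left, this gives (5). So admissibility is equivalent to (5), and Theorem 3(i) applies when (5) fails.

Now assume (5), and let $G\in\mathcal E_a(g)$. For $1<t\le2$ put $G_t(z)=G(z/t)$. By monotonicity,
$$\|G_t\|_g^2=t\int|G(v)|^2g(tv)\,dv\le2\int_{-R}^R|G|^2+2\|G\|_g^2.$$
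So $G_t\in\mathcal E_{a/t}(g)$, and $\sqrt g\,G_t\in Z_a$ by Lemma 7. As $t\downarrow1$, these vectors are bounded and converge pointwise, hence weakly, to $\sqrt g\,G$. Thus $Z_{a+}=Z_a$, and Theorem 3(ii) applies.

**(c)** For some $c>0$, the set $E=\{g\ge c\}$ satisfies $\inf_x|E\cap[x,x+M]|>0$. For such a set, the Logvinenko–Sereda theorem [HJ] gives $\|G\|_2\le C_b\|1_EG\|_2$ on every $PW_b$. Hence $Z_b=\sqrt g\,PW_b$ for all $b$. These spaces increase strictly, so $g$ is admissible. Since $\bigcap_{b>a}PW_b=PW_a$, we also have $Z_{a+}=Z_a$. ∎
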